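\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{q}[theorem]{Question}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\tf}{\widetilde f}
\newcommand{\tu}{\widetilde u}

\title{Harmonic $1$-forms, Lipschitz maps, and fibrations of hyperbolic $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the harmonic $1$-form in the class of a fibration of a closed hyperbolic $3$-manifold can vanish, and that it typically does. In every fiber genus $g\geq3$ we construct surface bundles with $b_1=1$ on which no fibration comes within a prescribed factor of minimizing the energy. The same holds for the $p$-energy with $p>1$ and for the Lipschitz constant.

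We then study random surface bundles of genus $g\geq3$. If the monodromy is a random word of length $n$, then with probability tending to one the number of zeros of the harmonic form is at least linear in $n$.
\end{abstract}

\section{Introduction}

The mapping torus $M$ of a pseudo-Anosov map of a closed surface $S$ is hyperbolic \cite{Th2}, and its hyperbolic metric is unique. The fibration is only defined up to isotopy, and one would like the metric to select a representative. Let $\alpha\in H^1(M;\Z)$ be the class of the fibration. For a map $f:M\to S^1=\R/\Z$, write $f\in\alpha$ if $f$ pulls the generator back to $\alpha$. For $1\leq p\leq\infty$, put
\[
\|\alpha\|_p=\inf\{\|df\|_{L^p}: f\in\alpha \text{ is Lipschitz}\}.
\]
For $1<p<\infty$ the infimum is attained by the $p$-harmonic map, and for $p=\infty$ by the best Lipschitz maps. When $p=2$, the differential of the minimizer is the harmonic $1$-form representing $\alpha$. The basic problem is whether Hodge theory finds the fibration:
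\begin{center}
\emph{Is the harmonic $1$-form in a fibered class nowhere zero?}
\end{center}

There is no topological obstruction, since a nonsingular closed $1$-form is harmonic for some metric \cite{Cal}. For the hyperbolic metric, the closest earlier results concern the endpoint $p=1$. Hass and Thurston \cite{Hass}, and Huang and Wang \cite{HW}, use short geodesics to find bundles that are not fibered by minimal surfaces. At the other endpoint, Daskalopoulos and Uhlenbeck \cite[Problems 9.10, 9.11]{DU} propose studying fibered manifolds through best Lipschitz maps, and Han \cite[Section 5]{Han} notes that it is unknown whether such a map can be chosen to be a fibration. The size of the harmonic form is compared with the Thurston norm in \cite{BD,Han}, but its zeros are not considered there. We know of no published answer to the question above.

We answer it in the negative. Throughout, a \textbf{fibration} is a locally trivial bundle map, which need not be smooth.

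\begin{theorem}\label{main}
Let $g\geq3$. There is a constant $c(g)>0$ with the following property. For every $p_0>1$ and $\epsilon>0$, there are infinitely many closed hyperbolic $3$-manifolds $M$, of uniformly bounded volume and with $b_1(M)=1$, which fiber with fiber genus $g$ and satisfy
\[
\|\alpha\|_p\leq\epsilon\qquad\text{and}\qquad\|df\|_{L^p}\geq c(g)
\]
for all $p\in[p_0,\infty]$ and all Lipschitz fibrations $f\in\alpha$.
\end{theorem}

\noindent The condition $p_0>1$ is necessary, because $\|\alpha\|_1\geq\pi|\chi(S)|$ by \cite[Section 3]{BD}.

\begin{cor}\label{minimizers}
Let $g\geq3$, $1<p_0\leq2$ and $\delta>0$. There are infinitely many closed hyperbolic surface bundles of genus $g$ with $b_1=1$ such that:
\begin{enumerate}
\item the harmonic $1$-form representing $\alpha$ has a zero;
\item no $p$-harmonic map in $\alpha$ with $p_0\leq p<\infty$, and no best Lipschitz map in $\alpha$, is a fibration;
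\item outside an arc of values of length $\delta$, no regular level set of the harmonic map is isotopic to the fiber.
\end{enumerate}
\end{cor}

These examples are special, but their zeros are stable enough to reappear in almost every bundle.

\begin{theorem}\label{generic}
Let $S$ be a closed oriented surface of genus $g\geq3$. Let $\mu$ be a finitely supported probability measure on $\Mod(S)$ whose support generates $\Mod(S)$ as a semigroup, and let $w_n=g_1\cdots g_n$ be the associated random walk. There is a constant $c>0$ such that, with probability tending to $1$, the map $w_n$ is pseudo-Anosov and the harmonic $1$-form in the class of the fibration of $M_{w_n}$ has at least $cn$ zeros.
\end{theorem}

\noindent The volume of $M_{w_n}$ is at most linear in $n$ \cite{Br}, so the number of zeros is at least a fixed multiple of the volume.

Our setting is close to that of Han \cite{Han}. On a Margulis tube he separates a harmonic form into a term fixed by its period over the core geodesic and an exact term. Tubes with zero period then do not affect his comparison of norms, while on the thick part the form is controlled by its global norm. He also reads Lipschitz constants from the separation of level sets in the $\Z$-cover. In our examples, all the short geodesics have zero period, so a primitive can be cut off inside their tubes, and we arrange that this costs almost nothing. The global norm is then so small that a minimizer is nearly constant on a fixed piece of the thick part. In the $\Z$-cover this puts two loops in the wrong order, which a fibration cannot do.

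\begin{lem}\label{order}
Let $x$ and $y$ be loops in the $\Z$-cover $S\times\R$. Suppose that $x$ lies below some level surface, that $y$ lies above it, and that $[x]\cdot[y]\neq0$ in $H_1(S;\Z)$. Then the lift $\tf$ of every fibration $f\in\alpha$ satisfies $\max_y\tf\geq\min_x\tf$.
\end{lem}

\noindent This is a homological form of the topological ordering of Brock, Canary and Minsky \cite[Section 3]{BCM}. The examples imitate a Wheatstone bridge, in which the current through the middle edge can be made to run backwards. They are assembled along thrice-punctured spheres, as in Adams \cite{Ad} and Agol \cite{Ag}. The search for a prescribed geometric piece inside a random mapping torus follows the approach of \cite{BGH,Vi}.

Two questions are left open by our construction.

\begin{q}
Does Theorem \ref{generic} hold in genus two? Is there any closed hyperbolic $3$-manifold with a nowhere vanishing harmonic $1$-form?
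\end{q}

Section \ref{prelim} proves Lemma \ref{order} and recalls the building blocks. Section \ref{proof} proves Theorem \ref{main} and Corollary \ref{minimizers}. Section \ref{random} proves Theorem \ref{generic}, using two facts about harmonic functions that are established in Appendix \ref{app}.

\section{Preliminaries}\label{prelim}

\subsection{Loops in the $\Z$-cover}

Let $W$ be the $\Z$-cover of a surface bundle $M$ associated with $\alpha$. Lifting the fibration gives a product structure $W=S\times\R$, whose second coordinate we call $s$. Let $\tau$ be the deck transformation such that $\tf\circ\tau=\tf+1$ for all $f\in\alpha$. Every such lift $\tf$ tends uniformly to $\pm\infty$ as $s\to\pm\infty$.

\begin{defi}
Two loops $x,y\subset W$ form a \textbf{crossing pair} $(x,y)$ if $\max_xs<\min_ys$ and $[x]\cdot[y]\neq0$ in $H_1(S;\Z)$.
\end{defi}

\begin{lem}\label{cross}
If $(x,y)$ is a crossing pair, then $x$ is not homotopic in $W-y$ to a loop in the region $W^+=\{s>\max_ys\}$.
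\end{lem}

\begin{proof}
Suppose that $H$ is such a homotopy, ending at a loop $x'$. Raising $x$ vertically into $W^+$ gives a second homotopy, whose intersection number with $y$ is $\pm[x]\cdot[y]$. Since $W^+\to W$ is a homotopy equivalence, we can continue it to $x'$ inside $W^+$. The difference of the two homotopies is a $2$-cycle with nonzero intersection number with $y$. But $H_2(W;\Z)$ is generated by a level surface disjoint from $y$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{order}]
Suppose that $\max_y\tf<a<\min_x\tf$. The map $\tf$ is a bundle over $\R$, and hence a trivial bundle. So $x$ can be homotoped within $\{\tf>a\}$, which misses $y$, to a loop on which $\tf$ is arbitrarily large. Such a loop lies in $W^+$, contradicting Lemma \ref{cross}.
\end{proof}

\subsection{Blocks and Dehn fillings}

We use two theorems of Thurston. The first is a case of the uniformization of pared manifolds; see \cite{Mo,KMS}.

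\begin{theorem}\label{blocks}
Let $Y$ be a compact connected oriented surface, and let $P^-$ and $P^+$ be nonempty pants decompositions of $Y$ with no curve in common. Then
\[
(\operatorname{int}Y\times[0,1])-(P^-\times\{0\}\cup P^+\times\{1\})
\]
has a complete hyperbolic metric of finite volume whose boundary consists of totally geodesic thrice-punctured spheres. It has one rank-one cusp for each curve of $P^-$, of $P^+$ and of $\partial Y$.
\end{theorem}

We call this manifold a \textbf{block}, and its boundary components \textbf{pants}. The cross-section of each cusp is a flat annulus with two geodesic boundary circles of equal length. Fix a small $\eta>0$ and truncate every cusp where this length is $\eta$. The boundary of the truncated block has three parts. The \textbf{bottom} consists of the lower pants and the annuli of $P^-$. The \textbf{top} consists of the upper pants and the annuli of $P^+$. The \textbf{sides} are the annuli of $\partial Y$.

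Every homeomorphism between thrice-punctured spheres is isotopic to an isometry. If finitely many blocks are glued along all their pants by such isometries, the truncations match. The result is therefore a complete hyperbolic manifold of finite volume.

\begin{theorem}[{Hyperbolic Dehn surgery \cite{Th1}, \cite[Chapter E]{BP}}]\label{surgery}
Let $N$ be an orientable cusped hyperbolic $3$-manifold of finite volume. Let $M_n$ be obtained by filling all cusps along slopes whose lengths tend to infinity. For large $n$, the manifold $M_n$ is hyperbolic and $\vol(M_n)<\vol(N)$. Its systole tends to zero. Given a compact subset of $N$, for large $n$ its inclusion in $M_n$ can be taken to change the lengths of tangent vectors by a factor of at most $2$.
\end{theorem}

Finally, let $\gamma$ be a simple closed curve in a fiber of a surface bundle. Let $m_\gamma$ be its meridian and $l_\gamma$ the longitude given by the fiber. Surgery along $m_\gamma+nl_\gamma$ amounts to cutting along the fiber and regluing by the $(\pm n)$-th power of the Dehn twist about $\gamma$. It gives a bundle with the same fiber, and does not change the projection to the circle away from $\gamma$.

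\section{The proof of Theorem \ref{main}}\label{proof}

\subsection{The manifolds}

Cut $S$ along two disjoint separating curves $c_1,c_2$ into subsurfaces $Y_1,Y_2,Y_3$ of genera $1$, $1$ and $g-2$, with $\partial Y_1=c_1$, $\partial Y_2=c_1\cup c_2$ and $\partial Y_3=c_2$. Let $V_i$ be the image of $H_1(Y_i;\R)$ in $H_1(S;\R)$, so that $H_1(S;\R)=V_1\oplus V_2\oplus V_3$. Put
\[
A=Y_1\cup Y_2,\qquad B=Y_2,\qquad C=Y_2\cup Y_3 .
\]
Fix a pants decomposition $P$ of $S$ containing $c_1$ and $c_2$. For $Y\in\{A,B,C\}$, let $P_Y$ be the set of curves of $P$ in the interior of $Y$. Choose homeomorphisms $\psi_Y$ supported in $Y$ such that:
\begin{enumerate}
\item[(i)] $P_Y$ and $\psi_Y(P_Y)$ have no isotopy class of curves in common;
\item[(ii)] $\psi_A,\psi_B,\psi_C$ act on $V_1,V_2,V_3$ respectively with no root of unity as an eigenvalue, and each acts trivially on the other two summands.
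\end{enumerate}
To find them, first arrange (ii). Then compose with a high power of a map which is pseudo-Anosov on $Y$ and trivial on $H_1(S)$. One such map is a product of opposite Dehn twists about two curves that fill $Y$ and separate $S$. Let $\B_Y$ be the block of $(Y,P_Y,\psi_Y(P_Y))$. These choices are now fixed. In this section $C_0,C_1,\dots$ denote constants depending only on them.

Let $L\geq3$. Take $3L$ copies of $S\times[0,1]$, and label the first $L$ by $A$, the next $L$ by $B$ and the last $L$ by $C$. Glue the top of a copy labeled $Y$ to the bottom of the next copy by $\psi_Y^{-1}$, in cyclic order. This gives a surface bundle $M_0$. From each copy labeled $Y$, remove
\[
P\times\{0\},\qquad\psi_Y(P)\times\{1\},\qquad(P-P_Y)\times[0,1].
\]
What remains of that copy is the block $\B_Y$ together with some products of a pair of pants and an interval. Every curve of $P$ belongs to $P_A$ or $P_C$. Hence the removed set is a disjoint union of level curves and vertical annuli. Let $\Lambda$ be the link formed by these curves and the level core curves of these annuli.

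Collapsing the products identifies $M_0-\Lambda$ with a manifold $N$ obtained by gluing the $3L$ blocks along their pants. The identification can be taken to be the identity on any given compact subset of the interiors of the blocks. By Section \ref{prelim}, $N$ is hyperbolic. It consists of three \textbf{stacks}, each made of $L$ copies of one block, and the ends of the stacks are glued as follows:
\begin{equation}\label{gluing}
\begin{array}{lll}
\text{top of }A, & \text{pants in }Y_1 & \longrightarrow\ \text{bottom of }A,\\
\text{top of }A, & \text{pants in }Y_2 & \longrightarrow\ \text{bottom of }B,\\
\text{top of }B, & \text{pants in }Y_2 & \longrightarrow\ \text{bottom of }C,\\
\text{top of }C, & \text{pants in }Y_2 & \longrightarrow\ \text{bottom of }A,\\
\text{top of }C, & \text{pants in }Y_3 & \longrightarrow\ \text{bottom of }C.
\end{array}
\end{equation}

Let $N^0$ be the union of the truncated blocks. Two of its boundary tori are \textbf{long}. The torus of $c_2$ consists of $2L$ side annuli from the stacks $A$ and $B$, one top annulus and one bottom annulus. The torus of $c_1$ is built in the same way along the stacks $B$ and $C$. Every other boundary torus consists of one top annulus and one bottom annulus.

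Let $M_n$ be the result of filling each component $\gamma$ of $\Lambda$ along $m_\gamma+nl_\gamma$. It is a surface bundle with fiber $S$, and it is hyperbolic for large $n$. The class $\alpha$ of its fibration has a restriction to $N$ that does not depend on $n$ and vanishes on every cusp. In particular, $\alpha$ has zero period over each of the added core geodesics.

\begin{lem}\label{betti}
For fixed $L$ and all large $n$, we have $b_1(M_n)=1$.
\end{lem}

\begin{proof}
The monodromy $\phi_n$ is a product of the maps $\psi_Y^{-1}$ and $(\pm n)$-th powers of Dehn twists. So $\det((\phi_n)_*-I)$ is a polynomial in $n$. It is nonzero at $n=0$ by (ii), and hence for all large $n$.
\end{proof}

\subsection{The norm of $\alpha$}

On each of the three truncated blocks, fix a smooth function $r_Y$ with values in $[0,1]$ which is $0$ on the bottom and $1$ on the top. Define $h:N^0\to\R/\Z$ on the $j$-th block of each stack by
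\begin{equation}\label{defh}
h=\frac{j-1+r_A}{L},\qquad h=-\frac{j-1+r_B}{L},\qquad h=\frac{j-1+r_C}{L},
\end{equation}
for the stacks $A$, $B$ and $C$ respectively. These formulas agree between consecutive blocks, and they vanish modulo $1$ at both ends of every stack. So $h$ is well defined, and $|dh|\leq C_0/L$. Note that $h$ runs backwards along the stack $B$.

\begin{lem}\label{class}
The map $h$ represents the restriction of $\alpha$ to $N^0$.
\end{lem}

\begin{proof}
Work in $H_2(N^0,\partial N^0)$ and co-orient all pants upwards. In a block, the lower pants and the upper pants have the same total class. Call this class $[\Sigma_Y]$; it is the same for all blocks of the stack $Y$. A regular level set of $h$ separates the top from the bottom in one block of each stack, so its class is $[\Sigma_A]-[\Sigma_B]+[\Sigma_C]$.

Let $F_1,F_2$ be the pants in $Y_1,Y_2$ at the top of the stack $A$. Let $F_2',F_3$ be the pants in $Y_2,Y_3$ at the bottom of the stack $C$. By \eqref{gluing},
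\[
[\Sigma_A]-[\Sigma_B]+[\Sigma_C]=([F_1]+[F_2])-[F_2]+([F_2']+[F_3])=[F_1]+[F_2']+[F_3].
\]
The right-hand side is the part in $N^0$ of the fiber between the $2L$-th and $(2L+1)$-st copies of $S\times[0,1]$. It is dual to $\alpha$.
\end{proof}

\begin{lem}\label{small}
Let $p_0>1$ and $\epsilon>0$. If $L$ is large, and $n$ is large depending on $L$, then $\|\alpha\|_p\leq\epsilon$ on $M_n$ for all $p\in[p_0,\infty]$.
\end{lem}

\begin{proof}
We may assume that $p_0<2$. We extend $h$ to the cusps of $N$. On a boundary torus that is not long, $h$ is constant, and we extend it by that constant.

On a long torus $T$, the map $h$ lifts to a real function $h_T$. By \eqref{defh} and the description of $T$, this function can be chosen to go from $0$ to $\pm1$ along one stack and back to $0$ along the other. Thus
\[
|h_T|\leq1,\qquad|dh_T|\leq C_0/L,\qquad\operatorname{Area}(T)\leq C_1L.
\]
The cusp is $T\times[1,\infty)$ with metric $t^{-2}(g_T+dt^2)$. Let $\chi(t)$ equal $1$ for $t\leq L^{2/3}$, equal $0$ for $t\ge L^{5/6}$, and be affine in $\log t$ in between. Put $h=\chi h_T$ modulo $1$. Then $dh=0$ for $t> L^{5/6}$, and elsewhere in the cusp
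\[
|dh|\leq\frac{C_0t}{L}+\frac{6}{\log L}\,\mathbf 1_{\{t\geq L^{2/3}\}}.
\]
The volume form of the cusp is $t^{-3}\,dt\,dA_T$, and $\vol(N^0)\leq C_2L$. For large $L$ it follows that $\|dh\|_{L^\infty(N)}\leq C_3/\log L$, and that
\begin{align*}
\int_N|dh|^{p_0}&\leq C_4\left(L^{1-p_0}+L^{1-p_0}\int_1^\infty t^{p_0-3}\,dt+L\int_{L^{2/3}}^\infty t^{-3}\,dt\right)\\
&\leq C_4\left(\frac{3-p_0}{2-p_0}\,L^{1-p_0}+L^{-1/3}\right).
\end{align*}
Both bounds tend to $0$. By H\"older's inequality, $\|dh\|_{L^p}\leq\max\{\|dh\|_{L^{p_0}},\|dh\|_{L^\infty}\}$ for $p\geq p_0$. So we can fix $L$ such that all these norms are at most $\epsilon/16$.

The map $h$ is constant far out in each cusp, so it extends by constants over the solid tori of $M_n$. The extension lies in $\alpha$ by Lemma \ref{class}, because $H^1(M_n;\Z)\to H^1(N^0;\Z)$ is injective. By Theorem \ref{surgery}, for large $n$ the change of metric multiplies $\|dh\|_{L^p}$ by at most $2\cdot2^{3/p}\leq16$.
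\end{proof}

\subsection{The norm of a fibration}

Let $K\subset N^0$ be the union of the first and last truncated blocks of the three stacks. By \eqref{gluing} it is connected, and its geometry does not depend on $L$. We take $n$ large enough that the metric of $M_n$ on $K$ is within a factor $2$ of this fixed metric.

\begin{lem}\label{graph}
For every Lipschitz map $f\in\alpha$ on $M_n$, there is a crossing pair $(x,y)$ in the $\Z$-cover $W$ such that
\[
\min_x\tf-\max_y\tf\geq1-C_5\int_K|df|.
\]
\end{lem}

\begin{proof}
On $K$, the map $h$ stays within $1/L\leq1/3$ of $0$. Hence $K$ lifts to $W$. Let $\widetilde K$ be the lift on which a chosen lift $\widetilde h$ satisfies $|\widetilde h|\leq1/3$. Consider the lift of the stack $B$ whose first block lies in $\widetilde K$. Along this stack $\widetilde h$ goes from $0$ to $-1$, so its last block lies in $\tau^{-1}\widetilde K$.

In the middle level of the first block, fix loops $x_1,x_2\subset Y_2$ that meet once. In the middle level of the last block, fix a loop $y\subset Y_2$ which is nonseparating in $S$. We make these choices in the block $\B_B$, independently of $L$ and $n$. Then $x_1$ and $x_2$ lie below $y$ in $W=S\times\R$. The two levels are identified by a product of powers of $\psi_B$ and Dehn twists about curves disjoint from $c_1\cup c_2$. This product preserves $V_2$. So $[y]$ is a nonzero element of the symplectic plane $V_2$ spanned by $[x_1]$ and $[x_2]$. Thus $(x_i,y)$ is a crossing pair for some $i$.

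The loops $x_1$, $x_2$ and $\tau y$ all lie in $\widetilde K$. Identify $\widetilde K$ with $K$, and join these loops by arcs to form a connected graph $G$ in its interior, again independently of $L$ and $n$. Fix an orthonormal frame $e_1,e_2,e_3$ near $G$ for the fixed metric. For $v\in\R^3$ with $|v|\leq r$, put
\[
\Phi_v(z)=\exp_z(v^1e_1+v^2e_2+v^3e_3),\qquad z\in G.
\]
Choose $r$ so small that $\Phi_v$ is $2$-Lipschitz with image in $K$, that $v\mapsto\Phi_v(z)$ is injective with Jacobian at least $1/2$, and that the three loops stay in the interiors of their blocks, near the middle levels. By Fubini's theorem, in the fixed metric,
\[
\int_{|v|\leq r}\int_G|df|(\Phi_v(z))\,dz\,dv\leq2\operatorname{length}(G)\int_K|df|.
\]
For almost every $v$, the function $f$ is differentiable at $\Phi_v(z)$ for almost every $z\in G$. Hence for some $v$ the oscillation of $\tf$ on $\Phi_v(G)$ is at most $C_5\int_K|df|$.

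The loops $x=\Phi_v(x_i)$ and $y'=\tau^{-1}\Phi_v(\tau y)$ still form a crossing pair. Both $x$ and $\tau y'$ lie in $\Phi_v(G)$, so
\[
\min_x\tf-\max_{y'}\tf=1+\min_x\tf-\max_{\tau y'}\tf\geq1-C_5\int_K|df|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $L$ by Lemma \ref{small} and consider all large $n$. By Theorem \ref{surgery}, the manifolds $M_n$ have bounded volume and form infinitely many isometry classes. They have $b_1=1$ by Lemma \ref{betti}.

Let $f\in\alpha$ be a Lipschitz fibration. Lemmas \ref{order} and \ref{graph} give $\int_K|df|\geq1/C_5$. The volume of $K$ in $M_n$ is at most some $C_6\geq1$, so H\"older's inequality gives
\begin{equation}\label{holder}
\int_K|df|\leq C_6\|df\|_{L^p}\qquad(1\leq p\leq\infty).
\end{equation}
The theorem follows with $c(g)=1/(C_5C_6)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{minimizers}]
We may assume $\delta<1$. Take $\epsilon=\delta c(g)$. Minimizers are Lipschitz and have norm at most $\epsilon<c(g)$, so none of them is a fibration. This proves (2). It also proves (1), since a smooth submersion $M\to S^1$ is a fibration.

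Let $u$ be the harmonic map. Inequality \eqref{holder} holds for every Lipschitz map, so Lemma \ref{graph} gives a crossing pair with
\begin{equation}\label{reversal}
\min_x\tu-\max_y\tu\geq1-\delta>0.
\end{equation}
Let $a$ be a regular value strictly between $\max_y\tu$ and $\min_x\tu$. If the corresponding level set of $u$ were isotopic to the fiber, then $\{\tu\geq a\}$ would be a product $S\times[0,\infty)$ containing $x$ and missing $y$. This contradicts Lemma \ref{cross}, and proves (3).
\end{proof}

\section{The generic behavior and the number of zeros}\label{random}

Let $\mathcal C$ be the curve graph of $S$, with a base vertex $o$. It is Gromov hyperbolic, and its loxodromic mapping classes are exactly the pseudo-Anosov ones \cite{MM}. Its boundary $\partial\mathcal C$ is the space of ending laminations \cite{Kl}. For a pseudo-Anosov $\phi$, let $\lambda(\phi)\in\partial\mathcal C\times\partial\mathcal C$ be the pair formed by its repelling and attracting fixed points. Let $Q_\phi$ be the hyperbolic $\Z$-cover of $M_\phi$, marked by $S$. The two entries of $\lambda(\phi)$ are the ending laminations of $Q_\phi$.

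Let $u_\phi$ be the harmonic map in the class of the fibration. Its lift has flux $\|du_\phi\|_{L^2}^2>0$ through the fiber. Write $v_\phi=\tu_\phi/\|du_\phi\|_{L^2}^2$ for the multiple with flux one. Every regular level set of $v_\phi$ is compact and homologous to the fiber, so the integral of $|\nabla v_\phi|$ over it is $1$. By the coarea formula, $v=v_\phi$ satisfies
\begin{equation}\label{trunc}
\int_{\{a<v<b\}}|\nabla v|^2\leq b-a\qquad\text{for all }a<b.
\end{equation}

\subsection{Stable zeros}

Fix the monodromy $\phi_0$ of one of the manifolds in Corollary \ref{minimizers}, and write $Q_0=S\times\R$ and $v_0$ for $Q_{\phi_0}$ and $v_{\phi_0}$. By \eqref{reversal}, there is a crossing pair $(x,y)$ in $Q_0$ with $\max_yv_0<\min_xv_0$.

\begin{lem}\label{stable}
There are a region $Z=S\times[-T,T]$ and a number $\delta_0>0$ such that every smooth function $v$ on $Z$ with $|v-v_0|<\delta_0$ has a critical point.
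\end{lem}

\begin{proof}
Put $b=\min_xv_0$ and $\delta_0=\min\{1,(b-\max_yv_0)/2\}$. Choose $a$ larger than $1+v_0$ on the whole region $\{s\leq\max_ys\}$. Choose $T$ so that $x$ and $y$ lie in the interior of $Z$, with $v_0>a+1$ on $S\times\{T\}$ and $v_0<b-2$ on $S\times\{-T\}$.

Suppose that $v$ has no critical point. Move each point of $x$ along $\nabla v/|\nabla v|^2$ until $v=a$. During this motion $b-\delta_0<v\leq a$, so the moving loop meets neither $\partial Z$ nor $y$. At the end $v_0>a-1$, so the loop lies in $\{s>\max_ys\}$. This contradicts Lemma \ref{cross}.
\end{proof}

We need the continuity of doubly degenerate manifolds in their ending laminations. Algebraic convergence in the next statement is a consequence of the ending lamination theorem \cite{BCM}; see \cite[Section 6]{LS}. The convergence is strong by the covering theorem of Thurston and Canary \cite[Section 9]{Can}.

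\begin{theorem}\label{strong}
Let $\phi_k$ be pseudo-Anosov with $\lambda(\phi_k)\to\lambda(\phi_0)$. Then $Q_{\phi_k}$ converges strongly to $Q_0$. That is, there are smooth marking-preserving embeddings $\iota_k:S\times[-T_k,T_k]\to Q_{\phi_k}$, with $T_k\to\infty$, such that the pulled-back metrics converge smoothly on compact sets to the metric of $Q_0$.
\end{theorem}

Fix a region $Z'=S\times[-T',T']$ whose interior contains the closed $1$-neighborhood of $Z$. Call an embedding $Z'\to Q_\phi$ a \textbf{copy} if it is a homotopy equivalence and changes the lengths of tangent vectors by a factor of at most $2$.

\begin{prop}\label{open}
There is an open neighborhood $U$ of $\lambda(\phi_0)$, disjoint from the diagonal, with the following property. If $\phi$ is pseudo-Anosov and $\lambda(\phi)\in U$, then there is a marking-preserving copy $\iota:Z'\to Q_\phi$ such that $\iota(Z)$ contains a critical point of $v_\phi$.
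\end{prop}

\begin{proof}
Since $\partial\mathcal C$ is metrizable, we could otherwise find $\phi_k$ with $\lambda(\phi_k)\to\lambda(\phi_0)$ for which no such copy exists. Take $\iota_k$ from Theorem \ref{strong}. By \eqref{trunc} and Lemma \ref{gradient}, the functions $v_{\phi_k}\circ\iota_k$ have uniformly bounded gradients on compact sets. After adding constants and passing to a subsequence, they converge smoothly on compact sets to a harmonic function $v_\infty$ on $Q_0$.

By Fatou's lemma, $v_\infty$ satisfies \eqref{trunc}. Its flux through the fiber is $\pm1$, because $\iota_k$ sends the fiber to a generator of $H_2(Q_{\phi_k};\Z)$. By Lemma \ref{unique}, $v_\infty$ equals $\pm v_0$ plus a constant. Lemma \ref{stable} now shows that $v_{\phi_k}$ has a critical point in $\iota_k(Z)$ for large $k$, a contradiction.
\end{proof}

The next lemma limits how often one zero can be counted.

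\begin{lem}\label{multiplicity}
There is a number $D$ such that, for every pseudo-Anosov $\phi$ and every $z\in Q_\phi$, the copies $\iota$ with $z\in\iota(Z)$ fall into at most $D$ homotopy classes.
\end{lem}

\begin{proof}
Let $r$ be the smaller of $1$ and the injectivity radius of $Q_0$. If such a copy exists, the ball of radius $r/2$ about $z$ lies in the image of a simply connected ball. So every essential loop at $z$ has length at least $r$.

Fix generators of $\pi_1(S)$. At every point of $Z$ they are represented, up to simultaneous conjugation, by loops in $Z$ of length at most some $R$. Since $Q_\phi$ is aspherical, the homotopy class of $\iota$ is determined by a tuple of elements of $\pi_1(Q_\phi,z)$ of length at most $2R$. By volume comparison in $\mathbb H^3$, the number of such elements is bounded in terms of $r$ and $R$.
\end{proof}

\subsection{Random monodromies}

We use the following part of the work of Maher and Tiozzo \cite[Theorems 1.1 and 1.4]{MT}. It applies both to $\mu$ and to its reflection $g\mapsto\mu(g^{-1})$.

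\begin{theorem}\label{walks}
Almost surely $w_no$ converges to a point of $\partial\mathcal C$, and the law of the limit has no atoms. There is a $\kappa>0$ such that, with probability tending to $1$, the stable translation length of $w_n$ on $\mathcal C$ is at least $\kappa n$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{generic}]
Extend the increments to a bi-infinite independent sequence $\mathbf g=(g_i)_{i\in\Z}$, and let $\sigma$ be the shift, $(\sigma\mathbf g)_i=g_{i+1}$. The limits
\[
\xi^+=\lim_{a\to\infty}g_1\cdots g_ao,\qquad\xi^-=\lim_{b\to\infty}g_0^{-1}\cdots g_{1-b}^{-1}o
\]
are independent. The support of the law of each is closed and $\Mod(S)$-invariant, and has more than one point. Applying powers of $\phi_0$ shows that it contains both fixed points of $\phi_0$. Therefore $\Pro((\xi^-,\xi^+)\in U)>0$.

Almost surely $w_m=1$ for only finitely many $m$. So for some $m_0$, the event
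\[
E=\{(\xi^-,\xi^+)\in U\}\cap\{w_m\neq1\text{ for all }m\geq m_0\}
\]
has positive probability.

Call a mapping class \textbf{good} if it is pseudo-Anosov and its pair of fixed points lies in $U$. Put $w_{a,b}=g_1\cdots g_a\,g_{1-b}\cdots g_0$. We claim that
\begin{equation}\label{closing}
\Pro(E\text{ holds and }w_{a,b}\text{ is not good})\to0\qquad\text{as }\min\{a,b\}\to\infty.
\end{equation}
The pair $(w_a,w_{a,b})$ has the same law as $(w_a,w_{a+b})$. By Theorem \ref{walks}, the Gromov product of $w_ao$ and $w_{a,b}o$ at $o$ therefore tends to infinity in probability. So $w_{a,b}o\to\xi^+$ in probability. The same argument for the reflected walk gives $w_{a,b}^{-1}o\to\xi^-$ in probability.

Now suppose that isometries $\gamma_k$ of a hyperbolic space satisfy $\gamma_ko\to\xi^+$ and $\gamma_k^{-1}o\to\xi^-\neq\xi^+$. The Gromov product of $\gamma_ko$ and $\gamma_k^{-1}o$ at $o$ is bounded, while $d(o,\gamma_ko)\to\infty$. So for large $k$ the broken geodesic through the points $\gamma_k^io$ is a uniform quasigeodesic. Thus $\gamma_k$ is loxodromic, and its fixed points converge to $\xi^-$ and $\xi^+$. Applying this along almost surely convergent subsequences proves \eqref{closing}.

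Let $d_0$ be the maximum of $d(o,go)$ over the support of $\mu$, and put $\theta=\min\{1/2,\kappa/(2d_0)\}$. Let $J$ be the set of integers $1\leq j\leq\theta n$ such that $\sigma^j\mathbf g\in E$ and $w_j^{-1}w_nw_j$ is good. Observe that
\[
w_j^{-1}w_nw_j=g_{j+1}\cdots g_n\,g_1\cdots g_j=w_{n-j,j}(\sigma^j\mathbf g).
\]
By \eqref{closing}, the expected number of $j\leq\theta n$ with $\sigma^j\mathbf g\in E$ and $j\notin J$ is $o(n)$. The ergodic theorem and Markov's inequality show that, with probability tending to $1$,
\begin{equation}\label{many}
|J|\geq\tfrac12\Pro(E)\theta n.
\end{equation}
Assume that \eqref{many} holds and that $w_n$ has stable translation length at least $\kappa n$. In particular, $w_n$ is pseudo-Anosov.

Each coset $\langle w_n\rangle w$ contains $w_j$ for at most $m_0$ indices $j\in J$. Indeed, suppose that $w_j=w_n^kw_{j'}$ with $j,j'\in J$. If $k\neq0$, then
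\[
\kappa n\leq d(w_{j'}o,w_n^kw_{j'}o)=d(w_{j'}o,w_jo)\leq d_0\theta n<\kappa n,
\]
which is impossible. So $w_j=w_{j'}$, and the definition of $E$ gives $|j-j'|<m_0$.

Let $\mathfrak m:S\to Q_{w_n}$ be the marking. The manifold $Q_{w_j^{-1}w_nw_j}$ is $Q_{w_n}$ with the marking $\mathfrak m\circ w_j$, and it has the same harmonic function. By Proposition \ref{open}, each $j\in J$ gives a copy $\iota_j$ in the homotopy class of $\mathfrak m\circ w_j$ such that $\iota_j(Z)$ contains a critical point. This point projects to a zero of the harmonic form on $M_{w_n}$.

Fix one zero and a lift $z$ of it. For every $j$ giving this zero, compose $\iota_j$ with a deck transformation so that the image of $Z$ contains $z$. The resulting copy has the homotopy class of $\mathfrak m\circ w_n^kw_j$ for some $k$. By Lemma \ref{multiplicity}, at most $D$ cosets occur in this way. Each zero therefore arises from at most $m_0D$ indices, and \eqref{many} proves the theorem with
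\[
c=\frac{\Pro(E)\,\theta}{2m_0D}.\qedhere
\]
\end{proof}

\appendix
\section{Harmonic functions on a $\Z$-cover}\label{app}

The first lemma turns the flux normalization into a local bound. Its proof is the truncation argument used for elliptic equations with $L^1$ data \cite{BBG}.

\begin{lem}\label{gradient}
Let $Z_1\subset Z_2$ be compact connected smooth domains in $Q_0$, with $Z_1$ in the interior of $Z_2$. There is a constant $C$ with the following property. If $v$ is harmonic on $Z_2$ for a metric sufficiently $C^2$-close to that of $Q_0$, and $v$ satisfies \eqref{trunc} on $Z_2$, then $|\nabla v|\leq C$ on $Z_1$.
\end{lem}

\begin{proof}
Subtract from $v$ a median of $v$ on $Z_2$. For $k>0$, the function $w=\min\{\max\{v,0\},k\}$ vanishes on at least half of $Z_2$. The Sobolev--Poincar\'e inequality and \eqref{trunc} give
\[
k^2\vol\{v\geq k\}^{1/3}\leq\|w\|_{L^6}^2\leq C'\|\nabla w\|_{L^2}^2\leq C'k.
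\]
Hence $\vol\{v\geq k\}\leq(C'/k)^3$, and the same bound holds for $-v$. So $\|v\|_{L^1(Z_2)}$ is uniformly bounded. The lemma follows from the interior estimates for harmonic functions.
\end{proof}

\begin{lem}\label{unique}
Let $v$ be a harmonic function on $Q_0$ which satisfies \eqref{trunc} and has flux one through the fiber. Then $v-v_0$ is constant.
\end{lem}

\begin{proof}
Apply Lemma \ref{gradient} to the translates under the deck group of one pair of domains, with $Z_1$ containing a fundamental domain. It shows that $\nabla v$ is bounded on $Q_0$. So $w=v-v_0$ has bounded gradient, and it has zero flux through each surface $S_k=\tau^k(S\times\{0\})$.

Let $R_k$ be the region between $S_{-k}$ and $S_k$, and let $a_k$ be a value of $w$ on $S_k$. Write $\partial_\nu$ for the upward normal derivative. Since the fluxes vanish, Green's formula gives
\begin{align*}
\int_{R_k}|\nabla w|^2&=\int_{S_k}(w-a_k)\,\partial_\nu w-\int_{S_{-k}}(w-a_{-k})\,\partial_\nu w\\
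&\leq C\left(\sup_{S_k}|\nabla w|^2+\sup_{S_{-k}}|\nabla w|^2\right),
\end{align*}
with $C$ independent of $k$. The right-hand side is bounded, so $w$ has finite energy. Its energy on the $1$-neighborhood of $S_{\pm k}$ therefore tends to zero. By the interior estimates, the right-hand side tends to zero as well. Hence $\nabla w=0$.
\end{proof}

\end{document}
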